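# The Gohari–Kramer secret-key bound from one application of Shearer's inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Gohari and Kramer bounds the rates at which groups of terminals can generate secret keys over an interactive noisy network. Their proof uses a dependence balance lemma and several properties of a multivariate information. We give a short direct proof of the full theorem. We put the keys, the channel outputs and the auxiliary receiver into one submodular function, and apply Shearer's inequality to it once. A supplementary quantization argument covers arbitrary alphabets.

## 1. Previous work and what is new

Theorem 1 of Gohari and Kramer [1] allows any number of interacting terminals, a key for every group, several parallel channels, and an arbitrary auxiliary receiver. It recovers converses of Csiszár and Narayan [2, 3] and of Gohari and Anantharam [4]. To my knowledge, [1] contains the only previous proof of the full statement. That proof has five stages.

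1. Fano's inequality bounds the multivariate information $I_\lambda$ of the keys from below.
2. A conditioning inequality for $I_\lambda$ introduces the auxiliary receiver.
3. A data processing inequality for $I_\lambda$ replaces the keys by the terminals' views. It rests on a chain rule for $I_\lambda$ and on its nonnegativity, which is Shearer's inequality.
4. A dependence balance lemma [1, Lemma 1], extending Hekstra and Willems [5], follows $I_\lambda$ through time and expands each increment into single-letter and remainder terms.
5. Csiszár's sum identity compares the auxiliary receiver with the eavesdropper.

**The new proof eliminates stages 2–4.** It rests on two observations.

- The input entropies in the bound cancel. What remains is a combination of three kinds of output entropy, given in (5) below.
- The set function
$$f(C)=H(\text{keys, outputs of }C\text{, auxiliary outputs}\mid\text{private randomness of }C)$$
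is submodular. Shearer's inequality for $f$ has three kinds of term, and the chain rule matches them one by one with those in (5).

No inequality for $I_\lambda$ is needed beyond Shearer's, whose short proof is included. Section 3 gives the complete argument for finite channel alphabets. Section 4 treats general alphabets and replaces the lengthy mutual-information identities of [1, Appendix A.2].

The tools are classical. Applying the chain rule to the views conditioned on the key goes back to [2, 3]; see also Narayan's one-shot converse in [6, Theorem 7]. The estimates of $f$ are those familiar from the cut-set bound. Stages 1 and 5 are retained, in shorter form, from [1, 4].

## 2. The theorem

Logarithms are to base 2. There are $k$ terminals, with inputs $\mathbf X=(X_1,\dots,X_k)$ and outputs $\mathbf Y=(Y_1,\dots,Y_k)$. We write $X_C=(X_i:i\in C)$. The eavesdropper observes $Z$.

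There is a main channel, numbered $0$, and there are parallel channels $1,\dots,L$. Attach to each an arbitrary auxiliary receiver $q_\ell(t\mid\mathbf x,\mathbf y,z)$. This gives kernels $q_\ell(\mathbf y,z,t\mid\mathbf x)$, whose alphabets may depend on $\ell$.

### Codes

The terminals have independent private random variables $W_1,\dots,W_k$. At time $j\in[n]$, terminal $i$ sends a function $X_{i,j}$ of $(W_i,Y_i^{j-1})$. Given the $W_i$ and the whole past, $(\mathbf Y_j,Z_j,T_j)$ has law $q_{\ell(j)}(\cdot\mid\mathbf X_j)$. The schedule $\ell(j)$ is fixed in advance, and channel $\ell$ is used $\alpha_\ell m$ times, with $\alpha_0=1$. The final *view* of terminal $i$ is $O_i=(W_i,Y_i^n)$.

For every group $G\subseteq[k]$ with $|G|\ge2$, each $i\in G$ computes a key $S_{i,G}\in[2^{mR_G}]$ from $O_i$. This is an *$\epsilon$-code* if there is a family $S=(S_G)_G$, with $S_G\in[2^{mR_G}]$, such that
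$$H(S_G)\ge m(R_G-\epsilon),\qquad \Pr[S_{i,G}=S_G\text{ for all }i\in G]\ge1-\epsilon,$$
$$\sum_GH(S_G)-H(S)\le m\epsilon,\qquad I(S;Z^n)\le m\epsilon .$$
The rates $(R_G)$ are *achievable* if, for every $\epsilon>0$, there are $\epsilon$-codes with arbitrarily large $m$.

### The bound

Fix weights $\omega_U\ge0$ summing to 1, indexed by the sets $U\subseteq[k]$ with $|U|\ge2$. For each $U$ fix a *fractional partition*: weights $\lambda^U_B\ge0$ on the nonempty proper subsets $B$ of $U$, with
$$\sum_{B\ni i}\lambda_B^U=1\qquad(i\in U).$$
We drop the superscript when $U$ is fixed, and put $\Lambda=\sum_B\lambda_B\ge1$. For a family $\xi=(\xi_i)_{i\in U}$, define
$$I_\lambda(\xi\mid T)=H(\xi_U\mid T)-\sum_B\lambda_BH(\xi_B\mid\xi_{U\setminus B},T).\tag{1}$$
Juxtaposition denotes pairing, so $XY$ is the family $\xi_i=(X_i,Y_i)$.

For a law $P$ of $(\mathbf X,\mathbf Y,Z,T)$, put
$$D_U(P)=I_\lambda(XY\mid T)-I_\lambda(X)+(\Lambda-1)\,I(\mathbf X;Y_U,T\mid X_U),$$
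$$\sigma(P)=\sup\,\big[I(M;T\mid Q)-I(M;Z\mid Q)\big].$$
The supremum is over Markov chains $(Q,M)-(\mathbf X,\mathbf Y)-(Z,T)$ with $M$ finite-valued.

The quantity $\sigma$ is the one-way key capacity $S(\mathbf X\mathbf Y\to T\,\|\,Z)$ of [1]. There, the alphabets of $Q$ and $M$ are no larger than that of $(\mathbf X,\mathbf Y)$. As in [1], this restriction does not change the value: apply the support lemma [7] to $M$ for each value of $Q$, and then to $Q$.

Finally, let
$$V_\ell=\sup_{p(\mathbf x)}\Big[\sum_U\omega_UD_U(p\,q_\ell)+\sigma(p\,q_\ell)\Big].\tag{2}$$
This is $V_{\omega,\lambda^\cdot}(q_\ell)$ in the notation of [1].

**Theorem** ([1, Theorem 1]). *Achievable rates satisfy*
$$\sum_GR_G\sum_{U:\,U\cap G\ne\emptyset}\omega_U\Big(1-\sum_{B:\;U\cap G\subseteq B\subsetneq U}\lambda^U_B\Big)\;\le\;V_0+\sum_{\ell=1}^L\alpha_\ell V_\ell .\tag{3}$$

We show that every $\epsilon$-code satisfies (3) up to an error $O(\epsilon+1/m)$. The implied constant depends only on $k$ and the rates.

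## 3. The proof

In this section the channel alphabets are finite. The $W_i$ may be arbitrary.

### Two elementary facts

Fix $U$. For a real function $g(C)$ of subsets $C\subseteq U$, write
$$\mathcal L[g]=\sum_B\lambda_B\,g(U\setminus B)-(\Lambda-1)\,g(U)-g(\emptyset).$$
Call $g$ *submodular* if the increment $g(C\cup\{i\})-g(C)$, for $i\notin C$, does not increase as $C$ grows.

The first fact is the fractional form of Shearer's inequality [8, 9]:
$$\mathcal L[g]\ge0\quad\text{if $g$ is submodular.}\tag{4}$$
To prove it, build $U$ from $\emptyset$ in increasing order, and let $d_i$ be the increment of $g$ when $i$ is added. Now build $U$ from $U\setminus B$, again in increasing order. When $i$ is added, all smaller elements are present, so the increment is at most $d_i$. Hence
$$\sum_B\lambda_B\big[g(U)-g(U\setminus B)\big]\le\sum_B\lambda_B\sum_{i\in B}d_i=g(U)-g(\emptyset),$$
which is (4).

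The second fact is a rewriting of $D_U$. Definition (1) says that $I_\lambda(\xi\mid T)=\mathcal L[H(\xi_C,T)]$. By linearity, $I_\lambda(XY\mid T)-I_\lambda(X)=\mathcal L[H(Y_C,T\mid X_C)]$. Adding the last term of $D_U$ gives
$$D_U=\sum_B\lambda_BH(Y_{U\setminus B},T\mid X_{U\setminus B})-(\Lambda-1)H(Y_U,T\mid\mathbf X)-H(T).\tag{5}$$

### Notation for a code

Fix an $\epsilon$-code. Let $K_G=S_{\min G,\,G}$ be the key computed by the first member of $G$. Put
$$K=(K_G)_G,\qquad K^U=(K_G:G\cap U\ne\emptyset).$$
Let $P_j$ be the conditional law of $(\mathbf X_j,\mathbf Y_j,Z_j,T_j)$ given $T^{j-1}$. For every value of $T^{j-1}$ it has the form $p\,q_{\ell(j)}$. The symbol $\mathbb E$ averages over $T^{j-1}$.

### Step 1: Apply Shearer's inequality

For $C\subseteq U$, define
$$f(C)=H(K^U,Y_C^n,T^n\mid W_C).$$
Put $\Gamma_C=(K^U,O_C,T^n)$. For $i\notin C$, the chain rule and the independence of $W_i$ and $W_C$ give
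$$f(C\cup\{i\})-f(C)=H(Y_i^n\mid W_i,\Gamma_C)-I(W_i;\Gamma_C).$$
This does not increase as $C$ grows, so $f$ is submodular.

The chain rule in time gives
$$f(C)=\sum_jH(Y_{C,j},T_j\mid W_C,Y_C^{j-1},T^{j-1})+H(K^U\mid O_C,T^n).$$
In the $j$th term, the conditioning determines $X_{C,j}$. If we condition further on $\mathbf X_j$, then $(W_C,Y_C^{j-1})$ becomes irrelevant. Therefore
$$
\begin{aligned}
f(C)&\le\sum_jH(Y_{C,j},T_j\mid X_{C,j},T^{j-1})+H(K^U\mid O_C),\\
f(U)&\ge\sum_jH(Y_{U,j},T_j\mid \mathbf X_j,T^{j-1}),\\
f(\emptyset)&=\sum_jH(T_j\mid T^{j-1})+H(K^U\mid T^n).
\end{aligned}\tag{6}
$$
Substitute these into $\mathcal L[f]\ge0$, using the first line with $C=U\setminus B$. The three sums produce exactly the three terms of (5), so
$$\Delta_U:=H(K^U\mid T^n)-\sum_B\lambda_BH(K^U\mid O_{U\setminus B})\le\sum_j\mathbb E\,D_U(P_j).\tag{7}$$

### Step 2: Replace $Z$ by $T$, one letter at a time

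Let $s_j$ be the value of $I(K;T_j\mid Z_{j+1}^n)-I(K;Z_j\mid Z_{j+1}^n)$ under the conditional law given $T^{j-1}$. Telescoping gives
$$H(K\mid Z^n)-H(K\mid T^n)=\sum_j\big[H(K\mid T^{j-1},Z_j^n)-H(K\mid T^j,Z_{j+1}^n)\big]=\sum_j\mathbb E\,s_j.\tag{8}$$

The terminals act only on their views. We may therefore run the code first and then draw the pairs $(Z_j,T_j)$ independently, each from its own $(\mathbf X_j,\mathbf Y_j)$. Thus
$$(K,T^{j-1},Z_{j+1}^n)-(\mathbf X_j,\mathbf Y_j)-(Z_j,T_j)$$
is a Markov chain. Taking $M=K$ and $Q=Z_{j+1}^n$ shows that $s_j\le\sigma(P_j)$. By (2),
$$\sum_U\omega_UD_U(P_j)+s_j\le V_{\ell(j)}.\tag{9}$$
Combining (7)–(9) yields
$$\sum_U\omega_U\big[\Delta_U+H(K\mid Z^n)-H(K\mid T^n)\big]\le m\sum_{\ell=0}^L\alpha_\ell V_\ell.\tag{10}$$

### Step 3: Count key bits

Put $R=\sum_GR_G$ and $r(C)=\sum_{G:\,G\cap C\ne\emptyset}R_G$. Write $\delta$ for any quantity that is $O(1+m\epsilon)$.

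The definition of an $\epsilon$-code gives $H(S\mid Z^n)\ge mR-\delta$. Fano's inequality gives $H(S\mid K)\le\delta$, and $H(K_G\mid O_i)\le\delta$ for $i\in G$. Also $H(K_G)\le mR_G$. Hence, for $C\subseteq U$,
$$
\begin{aligned}
H(K\mid Z^n)&\ge mR-\delta,\\
H(K\mid T^n)-H(K^U\mid T^n)&\le m\,[R-r(U)],\\
H(K^U\mid O_C)&\le m\,[r(U)-r(C)]+\delta .
\end{aligned}
$$
So the bracket in (10) is at least
$$m\Big(r(U)-\sum_B\lambda_B\big[r(U)-r(U\setminus B)\big]\Big)-\delta .$$
The rate $R_G$ appears in $r(U)-r(U\setminus B)$ exactly when $\emptyset\ne G\cap U\subseteq B$. Dividing (10) by $m$ therefore gives (3) up to $O(\epsilon+1/m)$. Let $m\to\infty$ and $\epsilon\to0$. ∎

**Remark.** The dependence balance lemma was not used, but for finite-valued variables it follows at once. Take $K$ constant. Then $\mathcal L[f]=I_\lambda(O\mid T^n)-I_\lambda(W)$, and (6) gives
$$I_\lambda(O\mid T^n)-I_\lambda(W)\le\sum_j\mathbb E\,D_U(P_j).$$
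This is [1, Lemma 1]. Indeed, (6) uses only the encoding rule and the Markov chain assumed in that lemma,
$$(W_U,Y_U^{j-1})-(\mathbf X_j,T^{j-1})-(Y_{U,j},T_j).$$

## 4. Arbitrary alphabets

Let all alphabets be standard Borel. Following [1], define
$$I_\lambda(\xi\mid T)=\sum_B\lambda_B\sum_{i\in B}I(\xi_i;\xi_{U\setminus B}\mid T,\xi_{<i})\in[0,\infty],\tag{11}$$
where $\xi_{<i}=(\xi_l:l\in U,\ l<i)$. For finite-valued $\xi$, this equals (1) by the chain rule.

Discard the sets $U$ with $\omega_U=0$. In (2), admit only input laws for which every $I_{\lambda^U}(X)$ is finite. This avoids $\infty-\infty$ and can only strengthen the theorem. We need no other finiteness assumption.

### Quantization

Quantize each variable by an increasing sequence of finite partitions generating its $\sigma$-field; compare [10]. To *refine* a variable is to pass to the limit along its sequence. We use two standard facts [11].

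- If $\xi$ is finite-valued, its conditional entropy converges to the unquantized value when conditioning variables are refined.
- $I(\xi;\eta\mid\zeta)$ increases to its unquantized value when $\xi$ or $\eta$ is refined.

Thus $I(\xi;\eta\mid\zeta)$ is the iterated limit of its quantized versions whenever $\zeta$ is refined before $\xi$. In particular, (11) is obtained by refining $T$ first and then the $\xi_i$ in increasing order.

Once $T$ has been refined, the order is immaterial. Indeed, for finite-valued $\xi$, appending a finite-valued $\eta$ to $\xi_i$ increases (1) by
$$\sum_{B\not\ni i}\lambda_BI(\eta;\xi_B\mid\xi_{U\setminus B},T)\ge0.$$
Every iterated limit therefore equals the supremum over the quantizations of $\xi$. This also shows that $I_\lambda(X)\le I_\lambda(OX)$ for arbitrary families $O$ and $X$.

**Lemma.** *For arbitrary families $O,X,Y$, arbitrary $T$, and finite-valued $K$,*
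$$H(K\mid T)\le I_\lambda(O\mid T)+\sum_B\lambda_BH(K\mid O_{U\setminus B}),\tag{12}$$
$$I_\lambda(OXY\mid T)+I_\lambda(X)\le I_\lambda(OX)+I_\lambda(XY\mid T)+(\Lambda-1)I(O_U;Y_U,T\mid X_U).\tag{13}$$

*Proof.* First let all variables be finite-valued. By (4),
$$0\le\mathcal L[H(K,O_C,T)]=I_\lambda(O\mid T)+\mathcal L[H(K\mid O_C,T)].$$
The last term is at most $\sum_B\lambda_BH(K\mid O_{U\setminus B})-H(K\mid T)$, which gives (12).

By linearity,
$$\big[I_\lambda(OXY\mid T)-I_\lambda(OX)\big]-\big[I_\lambda(XY\mid T)-I_\lambda(X)\big]=-\mathcal L\big[I(O_C;Y_C,T\mid X_C)\big].$$
The function inside $\mathcal L$ is nonnegative and vanishes at $\emptyset$, which gives (13).

In general, quantize all variables. Refine $T$ first, then $X$ and $Y$, and finally $O$. All terms in (12) and (13) are nonnegative and converge to their unquantized values in $[0,\infty]$. ∎

### Proof of the theorem in general

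The proofs of (8), (9) and Step 3 hold for any alphabets, so only (10) needs to be recovered. We may assume that $V_\ell<\infty$ for every channel used. We proceed one channel use at a time, as in [1, 5]. Put
$$O_i^j=(W_i,Y_i^j),\qquad \Phi_j=\sum_U\omega_UI_{\lambda^U}(O^j\mid T^j).$$
Independence of the $W_i$ gives $\Phi_0=0$.

Suppose $\Phi_{j-1}<\infty$, and condition on $T^{j-1}$. Since $X_{i,j}$ is a function of $O_i^{j-1}$, monotonicity shows that the input law of $P_j$ is almost surely admissible. Apply (13) to $(O^{j-1},\mathbf X_j,\mathbf Y_j,T_j)$. By memorylessness, its last mutual information is at most $I(\mathbf X_j;Y_{U,j},T_j\mid X_{U,j})$. Weight by $\omega_U$, use (9), and average over $T^{j-1}$ to obtain
$$\Phi_j\le\Phi_{j-1}+V_{\ell(j)}-\mathbb E\,s_j.$$
The right side is finite because $|s_j|\le mR$. By induction,
$$\Phi_n+\sum_j\mathbb E\,s_j\le m\sum_{\ell=0}^L\alpha_\ell V_\ell .$$
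Finally, (12), applied to $K^U$ and $T^n$, gives $\sum_U\omega_U\Delta_U\le\Phi_n$. Together with (8), this proves (10). ∎
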